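# Infinitely many nested limit cycles in a quadratic vector field on ℝ³

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobieński and Żołądek perturbed a polynomial vector field having an invariant Hamiltonian plane and obtained infinitely many nested limit cycles on an invariant disc. Their field has dimension 4 and degree 13, and their disc is C¹. We give an example of dimension 3 and degree 2. Both numbers are optimal, and infinitely many of the cycles are attracting. A second three-dimensional example, of higher degree, has a disc of any prescribed finite smoothness up to its boundary.

## 1. Known results and new results

A planar polynomial vector field has finitely many limit cycles (Écalle [3], Il'yashenko [7]; Bamón [1] for degree 2). Bobieński and Żołądek [2] showed that this fails on invariant discs in higher dimension. They perturb a polynomial field that has an invariant plane with Hamiltonian dynamics. For every small ε > 0 they obtain a field of degree 13 on ℝ⁴ with an invariant C¹ disc. The disc contains infinitely many nested limit cycles, which converge to a separatrix loop. We know of no later improvement of the dimension, degree or smoothness in this theorem.

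More is known if one does not ask for nested cycles on an invariant disc.

- Chaotic quadratic systems, such as the Lorenz system, have infinitely many periodic orbits. Unlike the cycles in [2], these are linked in complicated ways.
- Ferragut, Llibre and Pantazi [4] give fields of degrees 2 and 12 on ℝ³ with infinitely many limit cycles.
- Grin and Schneider [5] give quadratic fields with a continuum of cycles, which are not isolated in ℝ³.
- Novaes and Pereira [9] quote an example of degree 7 on ℝ³ with infinitely many attracting hyperbolic limit cycles.

Throughout, put
$$r^2=x^2+y^2,\qquad S=1-r^2-z^2,\qquad D=\{y=0,\ x\ge0,\ S\ge0\}.$$
An **infinite nest** in a closed invariant disc Δ ⊂ ℝ³ is a sequence of hyperbolic limit cycles $\gamma_j\subset\Delta$ such that:

- each cycle encloses the preceding one in Δ, and $\gamma_j\to\partial\Delta$ in the Hausdorff metric;
- the periods increase strictly;
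- the cycles are alternately attracting and of saddle type in ℝ³.

Consider the quadratic system
$$
\begin{aligned}
\dot x&=2xz+y^2-2\varepsilon a\,yz,\\
\dot y&=2yz-xy+2\varepsilon(x-y)z,\\
\dot z&=1-3x^2-3y^2-z^2+2\varepsilon\big((a-1)xy+y^2\big).
\end{aligned}\tag{1}
$$
For ε = 0 the plane y = 0 is invariant and carries the Hamiltonian field of $H=x(1-x^2-z^2)$. The half-disc D is the closure of a period annulus of H.

**Theorem A.** *There is a real-analytic function a(ε), with a(0) = 1, with the following property. For every integer s ≥ 1 and all sufficiently small ε > 0, system (1) with a = a(ε) has an invariant closed topological disc $\Delta_\varepsilon$ containing an infinite nest. The interior of $\Delta_\varepsilon$ is an embedded $C^s$ surface. Its boundary consists of the hyperbolic saddle-foci (0,0,±1) and two connecting orbits. As ε → 0, $\Delta_\varepsilon\to D$ in the Hausdorff metric.*

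The dimension is optimal by the planar finiteness theorem. The degree is optimal because an affine field has no isolated periodic orbit.

Theorem A asserts no smoothness at the boundary of the disc. The next theorem supplies it, with a single homoclinic loop as in [2].

**Theorem B.** *For every integer s ≥ 1 there is a vector field $V_\varepsilon$ on ℝ³, polynomial in (x,y,z,ε), with the following properties. The field $V_0$ leaves the plane y = 0 invariant and is Hamiltonian there, with Hamiltonian $x^k(1-x^2-z^2)$ for some k. For all sufficiently small ε > 0, $V_\varepsilon$ has an infinite nest in an invariant disc*
$$\Delta_\varepsilon=\{z=G_\varepsilon(x,y):(x,y)\in\Omega_\varepsilon\},\qquad G_\varepsilon\in C^s(\mathbb R^2),$$
*where $\Omega_\varepsilon$ is a closed Jordan domain. The boundary of $\Delta_\varepsilon$ is a homoclinic loop of the origin, and $\Delta_\varepsilon\to D$ in the Hausdorff metric as ε → 0.*

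In Theorem B the degree is large and the singular point is degenerate. In contrast with [2], our cycles are not obtained from the integral of first order in ε, and we make no claim about its zeros.

From [2] we take the idea that a non-real exponent makes the displacement oscillate once its leading term is cancelled. To fit this into three dimensions, we let orbits wind around the z-axis as they approach it and unwind as they leave. Such cancellation of rotations is known for Bykov cycles whose saddle-foci have different chirality [8].

## 2. Tools

We use the interpolation inequality on a fixed interval or rectangle:
$$\|f\|_{C^j}\le C\|f\|_{C^0}^{1-j/n}\|f\|_{C^n}^{j/n}.$$
Suppose f has bounded derivatives of all orders on a half-strip and $f=O(e^{\beta\ell})$ as ℓ → −∞, with β > 0. The inequality shows that each derivative is $O(e^{\beta'\ell})$ for every β′ < β.

We also use the centre manifold theorem [11]. For every finite n, a smooth family of vector fields has a locally invariant centre manifold near an equilibrium. It is $C^n$ jointly with the parameters and contains every orbit that stays near the equilibrium for all time.

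The following lemma is a version of the graph transform [6].

**Lemma 1.** *Let I be $(-\infty,\ell_1]$ or $[0,\ell_1]$, and let $\ell_0$ be an interior point. Let $P_\varepsilon=(P^1_\varepsilon,P^2_\varepsilon)$ map $I\times[-\delta_0,\delta_0]$ to ℝ², and let $\beta_\varepsilon$ be functions on a fixed neighbourhood of $\ell_0$. Assume:*

- *$P_0-\mathrm{id}$ is bounded in $C^{s+2}$, $P_0(\ell,0)=(\ell,0)$, and $\sup_\ell|\partial_\psi P_0^2(\ell,0)|<1$;*
- *$n_\varepsilon:=\|P_\varepsilon-P_0\|_{C^{s+2}}+\|\beta_\varepsilon\|_{C^{s+2}}\to0$;*
- *for ε > 0 the graph of $\beta_\varepsilon$ is locally invariant, and $P^1_\varepsilon(\ell_0,\beta_\varepsilon(\ell_0))<\ell_0$;*
- *if $I=[0,\ell_1]$, then $P^1_\varepsilon(0,\psi)=0$.*

*Then for small ε > 0 there is a forward invariant graph Γ = {ψ = κ(ℓ)} over $I\cap\{\ell\le\ell_0\}$, with $\|\kappa\|_{C^s}=O(n_\varepsilon)$. The induced map Π is an increasing diffeomorphism onto $I\cap\{\ell\le\Pi(\ell_0)\}$, and $\kappa=\beta_\varepsilon$ on $[\Pi(\Pi(\ell_0)),\ell_0]$. For some δ > 0 independent of ε, Γ contains every fixed point with $\ell\le\ell_0$ and |ψ| ≤ δ.*

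*Proof.* Subtract a cut-off of $\beta_\varepsilon$ from ψ, so that $\beta_\varepsilon=0$ near $\ell_0$. Extend $P_0$ to the right, keeping the first hypothesis. Using a fixed partition of unity, change $P_\varepsilon$ into $P_0$ slightly to the right of $\ell_0$, within the interval where $\beta_\varepsilon=0$. The resulting map P is $O(n_\varepsilon)$-close to $P_0$ in $C^{s+1}$.

Choose δ and q < 1 with $\sup_{|\psi|\le\delta}|\partial_\psi P^2_0|<q$. The image of a $C^{s+1}$-small graph κ is a graph $\tilde\kappa$, defined by
$$\tilde\kappa\big(P^1(\ell,\kappa(\ell))\big)=P^2(\ell,\kappa(\ell)).$$
The inner map on the left is close to the identity. Differentiating j ≤ s+1 times gives, inductively,
$$\|\tilde\kappa^{(j)}\|_\infty\le q\|\kappa^{(j)}\|_\infty+C\Big(n_\varepsilon+\sum_{i<j}\|\kappa^{(i)}\|_\infty\Big).$$
So the bounds $\|\kappa^{(j)}\|_\infty\le C_jn_\varepsilon$ are preserved, for successively chosen constants $C_j$.

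For such graphs and |ψ| ≤ δ, the mean value theorem gives
$$|P^2(\ell,\psi)-\tilde\kappa(P^1(\ell,\psi))|\le q|\psi-\kappa(\ell)|.$$
Hence the iterates of the zero graph converge uniformly, and in $C^s$ by interpolation. The same inequality shows that the limit contains every point having an infinite backward orbit in the strip. This includes the fixed points. It also includes the backward invariant half-line $\{\psi=0,\ \ell\ge\ell_0\}$ and its images. Restrict the limit to $\ell\le\ell_0$. ∎

## 3. Proof of Theorem A

### 3.1. Coordinates

Let (ε,a) be near (0,1), and put
$$\nu=\sqrt{a-\tfrac14},\quad \lambda=-\tfrac12+i\nu,\quad b=1-\tfrac\varepsilon2,\quad p=\frac1b,\quad \omega=\varepsilon\nu,\quad c=\frac\omega b.$$
Write $\zeta=x+\lambda y=Re^{i\vartheta}$, continuing ϑ along orbits as a real number. Since λ² + λ + a = 0, system (1) gives
$$\dot\zeta=2(b+i\omega)z\zeta+y^2-\lambda xy,\qquad \dot S=-2zS.$$
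Thus the unit sphere and the z-axis are invariant. For ε > 0 the poles are hyperbolic saddle-foci. Separating real and imaginary parts,
$$\frac{\dot R}{R}=2bz+\frac{y\big((1-a)xy+\frac12(x^2-y^2)\big)}{R^2}=:2bz+R\alpha(\vartheta),\qquad
\dot\vartheta=2\omega z-\frac{r^2}{R}\sin\vartheta. \tag{2}$$

Define ξ = (ℓ,ψ) by
$$\ell=\log(RS)+\frac{\vartheta}{2\nu},\qquad \psi=\vartheta-c\log R.$$
The terms containing z cancel in $\dot\xi$, and we obtain
$$\dot\xi=R\,F(\vartheta),\qquad \dot\ell=\frac{y^2\big((1-a)x-y\big)}{R^2}. \tag{3}$$
Here F = (F₁,F₂) is a trigonometric polynomial, analytic in the parameters, with F(0) = 0 and F(ϑ+π) = −F(ϑ). For a = 1 we have $F_1=-\nu^{-3}\sin^3\vartheta$.

Since p = 1 + c/(2ν), we also have
$$S=(\varrho/R)^p,\qquad \varrho=\varrho(\xi):=\exp\Big(b\ell-\frac{b\psi}{2\nu}\Big). \tag{4}$$

Fix a small R₀. In the region R ≤ R₀, 0 ≤ S ≤ 3/4, we may use R as the independent variable:
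$$\frac{d\xi}{dR}=\frac{F(\vartheta)}{\pm2b\sqrt{1-S-r^2}+R\alpha(\vartheta)},\qquad \vartheta=\psi+c\log R. \tag{5}$$
The sign is that of z, and r²/R² is a trigonometric polynomial in ϑ.

Let $T_R^\pm(\eta)$ be the solution of (5), with S replaced by 0, that equals η = (ℓ,ψ) at R = 0. Then
$$T_R^\pm(\eta)=\eta\pm\frac1{2b}\int_0^RF(\psi+c\log R')\,dR'+O(R^2),\qquad DT_R^\pm=I+O(R). \tag{6}$$
These maps are analytic in (η,ε,a). Indeed, for slightly complex arguments the right side of the equation is holomorphic and $O(R^{-1/2})$, so Picard iteration converges uniformly.

### 3.2. The flow on the sphere and the choice of a

On the sphere, $\dot z=-2r^2+O(\varepsilon r^2)$. Every nonconstant orbit therefore runs from the north pole to the south pole. Normalize time by z(0) = 0. Uniformly in the parameters, $R\le Ce^{-|t|}$ and $|\log R|\le C(1+|t|)$.

Although ℓ = −∞ on the sphere, its increments are defined by (3). Put
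$$E^\pm(\xi)=\xi+\int_0^{\pm\infty}RF(\vartheta)\,dt,$$
integrating along the orbit on the sphere with ψ(0) = ψ. Each $E^\pm$ is a regular transition to R = R₀ followed by $(T^\mp_{R_0})^{-1}$. It is therefore a diffeomorphism, analytic in all variables. The passage from the north pole to the south pole is
$$\Phi=E^+\circ(E^-)^{-1},\qquad \Phi(\ell,\psi)=(\ell+g(\psi),f(\psi)).$$

For ε = 0 the orbit with ψ = 0 is x = sech 2t, y = 0, z = −tanh 2t. By (2) and (3),
$$f(0)=0,\qquad f'(0)=e^{-\int x\,dt}=e^{-\pi/2},\qquad g(0)=g'(0)=0.$$
Hence f has an attracting fixed point $\psi_*(\varepsilon,a)=O(\varepsilon)$, analytic in the parameters. Let $\gamma_*$ be the orbit on the sphere with $\psi(\pm\infty)=\psi_*$.

**Lemma 2.** *There is an analytic function $a(\varepsilon)=1+a_1\varepsilon+O(\varepsilon^2)$, with a₁ > 0, along which $g(\psi_*)=0$.*

*Proof.* Since F(0) = 0, we have $|\dot\psi|\le CR(|\psi|+|c\log R|)$. Gronwall's inequality gives ψ = O(ε) along $\gamma_*$. Hence $|\vartheta|\le C|\varepsilon|(1+|t|)$.

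As (ε,a) → (0,1), equation (2) shows that ϑ/ω converges locally uniformly to the unique solution w of
$$\dot w=2z-xw,\qquad \int_{-\infty}^\infty xw\,dt=0$$
along the unperturbed orbit. The integral condition is the limit of $\omega^{-1}\int\dot\psi\,dt=0$. Also y/ε → xw. By (3) and dominated convergence,
$$g(\psi_*)=\varepsilon^2\big[(1-a)(A+o(1))-\varepsilon(B+o(1))\big],$$
where $A=\int xw^2dt>0$ and $B=\int xw^3dt$. So $g(\psi_*)/\varepsilon^2$ is analytic, vanishes at (0,1), and has linear part (1−a)A − εB. The implicit function theorem gives a(ε), with a₁ = −B/A.

It remains to prove B < 0. Put dτ = x dt, so that 0 < τ < π/2, x = sin 2τ and z = cos 2τ. Let
$$L(\tau)=\log(2\sin2\tau)=-\sum_{j\ge1}\frac{\cos4j\tau}{j}.$$
Then d(w−L)/dτ = −w. Since w has mean zero, w − L takes equal values at the two endpoints. The coefficients of w in the basis $e^{4ij\tau}$ are therefore
$$w_0=0,\qquad w_j=-\frac1{2|j|}\,\frac{4ij}{1+4ij}.$$

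The Fourier series converges in L³ by the Hausdorff–Young inequality. Thus
$$B=\frac\pi2\sum_{j_1+j_2+j_3=0}w_{j_1}w_{j_2}w_{j_3},$$
and this sum converges absolutely. We have $|\arg(-w_j)|\le\arctan\frac14<\pi/6$ for j ≠ 0. So every nonzero term has negative real part, and B < 0. ∎

From now on a = a(ε) and ε ≥ 0 is small.

### 3.3. The return map

Let $P=P_\varepsilon$ be the first return map to
$$\Sigma=\{z=0,\ 1/\sqrt3<r<1\},$$
written in the coordinates ξ. For ε > 0 we have 1 < p < 2, and we define
$$K(\chi)=\frac1b\int_0^\infty F(\chi+c\log u)\Big[\mathbf 1_{u>1}(1-u^{-p})^{-1/2}-1\Big]du. \tag{7}$$

**Lemma 3.** *The map P is defined for |ψ| ≤ 1 and all ℓ below a constant independent of ε.*

*(i) Uniformly in ε ≥ 0, the map P − id has bounded derivatives of every order, the return time is −ℓ + O(1), and*
$$P=(E^-)^{-1}\circ E^++O(e^{\ell/2}).$$

*(ii) For fixed ε > 0, with η = (ℓ,ψ) and ϱ = ϱ(η),*
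$$E^-\circ P\circ(E^+)^{-1}(\eta)=\eta+\varrho K(\psi+c\log\varrho)+O(\varrho^p).$$

*Proof.* Follow the orbit through five pieces:

1. near the sphere, from Σ to R = R₀;
2. past the south pole, until S = 1/2;
3. along the axis, until S = 1/2 again;
4. past the north pole, until R = R₀;
5. near the sphere, back to Σ.

Pieces 1 and 5 are regular transitions of bounded duration. On them the increment of ξ is a smooth function of $(e^\ell,\psi)$.

On pieces 2 and 4, use log R as the independent variable in (5) and substitute (4). The right side and all its derivatives in (log R, ξ) are O(R), and ∫R d log R ≤ R₀. So ξ changes by a bounded amount, and the variational equations bound all derivatives. The surface S = 1/2 is a hyperplane in (log R, ξ). It is crossed uniformly transversally, at a value of R comparable to ϱ. Moreover,
$$|dt|=(1+O(R+S))\frac{|dR|}{2bR},$$
so each of these two pieces takes time −ℓ/2 + O(1).

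On piece 3, use z as the independent variable. Here
$$\dot z=1-z^2+O(R^2),\qquad R=\varrho(\xi)(1-z^2-r^2)^{-b}.$$
The duration is bounded, and dξ/dz is O(ϱ) with all derivatives. This proves the first two assertions of (i).

For the expansions, set $\eta(R)=(T_R^\pm)^{-1}\xi(R)$ on pieces 2 and 4. If the orbit starts at ξ₀ ∈ Σ, then pieces 1 and 5 give, at R = R₀,
$$\eta_{\rm in}=E^+(\xi_0)+O(e^\ell),\qquad \eta_{\rm out}=E^-(P\xi_0)+O(e^\ell).$$
Note that $e^\ell$ is comparable to $\varrho^p$. Subtracting from (5) its value at S = 0 and using (6), we get
$$\frac{d\eta}{dR}=\pm\frac1{2b}F(\vartheta)\big((1-S)^{-1/2}-1\big)+O(RS). \tag{8}$$

By (4), ∫S dR = O(ϱ|log ϱ|) uniformly in ε. Piece 3 and the conversions between ξ and η at its ends contribute O(ϱ). This proves the rest of (i).

Now fix ε > 0. Then ∫S dR = O(ϱ), so $\xi=\eta_{\rm in}+O(R)$ on pieces 2–4. Replacing ξ by $\eta_{\rm in}$ in (8) costs another O(RS), and $\int RS\,dR=O(\varrho^p)$.

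Freeze ψ and ϱ at $\eta_{\rm in}$, and abbreviate F(ψ + c log R) to F. The junctions with piece 3 occur at $R=R_1+O(\varrho^2)$, where $R_1=2^b\varrho$. Up to $O(\varrho^p)$, the contributions to $\eta_{\rm out}-\eta_{\rm in}$ are as follows.

- Pieces 2 and 4 together give $b^{-1}\int_{R_1}^{R_0}F\,\big[(1-(\varrho/R)^p)^{-1/2}-1\big]dR$.
- Piece 3 gives $b^{-1}\int_\varrho^{R_1}F\,(1-(\varrho/R)^p)^{-1/2}dR$. This is ∫RF dt along $R=\varrho(1-z^2)^{-b}$, $\dot z=1-z^2$.
- The two conversions (6) together give $-b^{-1}\int_0^{R_1}F\,dR$.

Replacing R₀ by ∞ costs $O(\varrho^p)$. Adding the contributions and putting R = ϱu proves (ii). ∎

### 3.4. The limit cycles

Put $\tilde P=E^+\circ P\circ(E^+)^{-1}$. For fixed ε > 0, Lemma 3 gives
$$\tilde P(\ell,\psi)=\big(\ell+\varrho K_1+g(\psi+\varrho K_2),\ f(\psi+\varrho K_2)\big)+O(\varrho^p).$$
By interpolation, the first derivatives of the remainder are o(ϱ).

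Let $q=f'(\psi_*)$. For ℓ ≪ 0, the equation $\tilde P^2(\ell,\psi)=\psi$ for the second component has a unique solution near $\psi_*$:
$$\psi=\psi_*+\frac q{1-q}\varrho K_2+o(\varrho).$$
Since $g(\psi_*)=0$, the remaining fixed point equation is d(ℓ) = 0, where
$$d(\ell)=\tilde P^1-\ell=\varrho\,Q(\omega\ell+\chi_0)+o(\varrho),\qquad Q=K_1+\frac{g'(\psi_*)}{1-q}K_2. \tag{9}$$
Here χ₀ is a constant, $\varrho=\varrho(\ell,\psi_*)$, and the derivative of the remainder is also o(ϱ). We have Q(χ+π) = −Q(χ).

To find the zeros of Q, let ε → 0. The bracket in (7) differs from $\frac12u^{-p}\mathbf 1_{u>1}$ by a function bounded in L¹ uniformly in ε. Substitute σ = c log u, and use
$$\frac{p-1}{c}=\frac1{2\nu}\to\frac1{\sqrt3},\qquad g'(\psi_*)\to0,\qquad q\to e^{-\pi/2}.$$
We obtain, in C¹,
$$-2\omega\nu^3Q(\chi)\longrightarrow U(\chi):=\int_0^\infty\sin^3(\chi+\sigma)\,e^{-\sigma/\sqrt3}d\sigma.$$

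Summing over successive half-periods gives U(0) > 0, so U(π) < 0. Also $U'=U/\sqrt3-\sin^3\chi$, so U′ < 0 at every zero in (0,π). Thus U has exactly one zero modulo π, and it is simple. The same holds for Q when ε is small.

Fix such an ε. By (9), the zeros of d near −∞ form a sequence
$$\ell_j=\text{const}-\pi j/\omega+o(1).$$
The derivatives $d'(\ell_j)$ are nonzero and alternate in sign.

At the corresponding fixed points, the eigenvalues of $D\tilde P$ tend to 1 and q ∈ (0,1), and
$$\det(D\tilde P-I)=(\partial_\psi\tilde P^2-1)\,d'(\ell_j).$$
So the eigenvalue near 1 is alternately smaller and larger than 1. For large j we obtain hyperbolic cycles $\gamma_j$, alternately attracting and of saddle type.

Their periods are $-\ell_j+O(1)$, with a bound independent of ε. Since π/ω → ∞ as ε → 0, the periods increase strictly when ε is small and j is large.

### 3.5. The invariant disc

**The central part.** The centre $O=(1/\sqrt3,0,0)$ of H has normal eigenvalue $-1/\sqrt3$. Take a sufficiently smooth centre manifold y = Y(x,z,ε). For ε = 0 it contains all small ovals, so Y(x,z,0) = 0.

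Write $Y=\varepsilon x\,w(x,z)+O(\varepsilon^2)$. System (1) gives $\dot w=2z-xw$ along the ovals. In particular w(O) = 0, and w does not vanish identically on any oval.

Fix a small oval $H=e^{\ell_0}$ on which |w| < a₁. By (3), the increment of ℓ along the nearby turn in the centre manifold is
$$-\varepsilon^3\oint xw^2(a_1+w)\,dt+O(\varepsilon^4)<0. \tag{10}$$

**The invariant curve.** Take $\ell_1$ slightly larger than $\ell_0$, and δ₀ small. Then ξ is a coordinate system on the part $\ell\le\ell_1$, |ψ| ≤ δ₀ of Σ.

On this strip $P_\varepsilon\to P_0$ uniformly. This follows from Lemma 3(i) near ℓ = −∞ and from continuous dependence on compact parts. All derivatives are uniformly bounded, so the convergence holds in $C^{s+2}$. Moreover,
$$P_0(\ell,0)=(\ell,0),\qquad \partial_\psi P_0^2(\ell,0)=\exp\Big(-\oint x\,dt\Big).$$
The last quantity is bounded away from 1, because ∮x dt is positive and tends to π/2 as ℓ → −∞.

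Let the graph of $\beta_\varepsilon$ be the trace of the centre manifold on Σ. By (10), Lemma 1 applies. It gives an invariant curve Γ containing the fixed points of §3.4 with j large.

The curve Γ converges to $\gamma_*\cap\{z=0\}$ as ℓ → −∞. Indeed, the tail of $E^+(\Gamma)$ beyond any of these fixed points is mapped onto itself by $\tilde P$. On this tail,
$$|\tilde P^2(\ell,\psi)-\psi_*|\le\tfrac12|\psi-\psi_*|+O(\varrho).$$
Taking suprema over the tail proves the claim.

**Assembling the disc.** The turn starting at $\ell_0$, together with the segment of Γ joining its ends, bounds a backward invariant disc $\Delta_{\rm in}$ in the centre manifold. Add all orbit arcs that run from a point of Γ to its first return.

These arcs are disjoint except for their endpoints. They avoid the interior of $\Delta_{\rm in}$, by backward invariance. Their union with $\Delta_{\rm in}$ is an invariant, injectively immersed $C^s$ open disc. It is smooth along $\partial\Delta_{\rm in}$ because, by Lemma 1, it coincides there with the centre manifold.

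Let Λ be the loop formed by $\gamma_*$ and the segment between the poles. Put v = 2r² − S and φ = arg(v − iz). From (1),
$$(v^2+z^2)\dot\varphi=v^2+z^2(8r^2+2S)+O(\varepsilon r^2).$$
This is positive in the closed unit ball, except at the poles and near the circle v = z = 0, which our arcs avoid. Thus φ ∈ [0,2π] parametrizes each arc. It also parametrizes Λ.

As ℓ → −∞, every limit point of the arcs has rS = 0, by (4). If it has r > 0, the approximating points lie within bounded time of an end of their arcs, so the limit point lies on $\gamma_*$. All limit points therefore lie on Λ. Since φ mod 2π is injective on Λ, the parametrized arcs converge uniformly to Λ.

The open disc consequently extends to a continuous injection of a closed disc with boundary Λ. By compactness this is an embedding. Call its image $\Delta_\varepsilon$. The cycles $\gamma_j$, for large j, are nested in it and converge to Λ.

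Finally let ε → 0. Then Γ tends to a segment of the x-axis, and $\Delta_{\rm in}$ tends to a subset of D. The same bounded-time argument shows that every limit point of $\Delta_\varepsilon$ lies in D. Conversely, every oval in D is approximated. This proves Theorem A. ∎

## 4. Proof of Theorem B

We first build a twisted disc as above, now slightly tilted. We then collapse its boundary segment on the axis to a point.

### 4.1. The vector field

We may assume s ≥ 2. Fix an odd N ≥ s+5, and put
$$M=s(2N+5),\qquad k=2(M+s)+1,\qquad h=r^kS.$$
In cylindrical coordinates (r,θ,z), define $Y_\varepsilon$ by
$$
\begin{aligned}
\dot r&=2zr,\\
\dot z&=kS-2r^2+\varepsilon^2zS^2h^N\cos\theta,\\
\dot\theta&=\varepsilon\dot z+2\varepsilon^2z-r^{kN}(\sin\theta-\varepsilon z\cos\theta).
\end{aligned}\tag{11}
$$
Since kN is odd, this field is polynomial in (x,y,z,ε). Its degree in z is at most 2N+5.

For ε > 0 consider the map
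$$(x,y,z)\mapsto(x,y,v),\qquad v=\frac{r^{2s}}{r^{2s}+\varepsilon}\,z. \tag{12}$$
It is a diffeomorphism off the axis and collapses the axis to the origin. We have
$$z=v\,\frac{r^{2s}+\varepsilon}{r^{2s}},\qquad \dot v=\frac{r^{2s}\dot z+4s\varepsilon zv}{r^{2s}+\varepsilon}.$$
So the push-forward of $Y_\varepsilon$, multiplied by $r^{2M}(r^{2s}+\varepsilon)$, is polynomial in (x,y,v,ε). This is $V_\varepsilon$, with v renamed z in the statement of the theorem.

For ε = 0 we get $V_0=r^{k-1}Y_0$. Its restriction to y = 0 is the Hamiltonian field of $x^k(1-x^2-z^2)$.

### 4.2. An invariant surface of (11)

Put ψ = θ − εz − ε² log r. Then
$$\dot h=-2\varepsilon^2z^2Sh^{N+1}\cos\theta,\qquad \dot\psi=-r^{kN}(\sin\theta-\varepsilon z\cos\theta). \tag{13}$$
The terms of first order in ε cancel in the last bracket:
$$\sin\theta-\varepsilon z\cos\theta=\sin\psi+O\big(\varepsilon^2(1+|\log r|)\big).$$
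Thus, in the coordinates (r,z,ψ), we have $Y_\varepsilon-Y_0=O(\varepsilon^2)$ in $C^{N-2}$, up to r = 0.

Let $P_\varepsilon(h,\psi)$ be the return map to the section z = 0, r² > k/(k+2). We claim that, away from the centre and up to h = 0,
$$\|P_\varepsilon-P_0\|_{C^{s+2}}=O(\varepsilon^2). \tag{14}$$
Only small h needs attention. Use the five pieces of Lemma 3, with r in place of R. Pieces 1 and 5 are regular.

On pieces 2 and 4, take $u=r^k$ as the independent variable. Then
$$\frac{d(h,\psi)}{du}=\frac{u^{N-1}}{2kz}\Big(-2\varepsilon^2z^2uS^{N+2}\cos\theta,\ \ \varepsilon z\cos\theta-\sin\theta\Big), \tag{15}$$
where S = h/u and $z=\pm\sqrt{1-S-u^{2/k}}$.

Multiply the right side by a cut-off in h/u that equals 1 on [−1/2,1/2] and is supported in (−3/4,3/4). Extend it by zero. Each derivative in (u,h,ψ) costs at most one power of u. The extension is therefore $C^{N-2}$, and it is O(ε²)-close in that norm to its value at ε = 0. The sections u = const and u = 2h are transverse, including at h = 0. The two transition maps are thus O(ε²)-close in $C^{N-3}$ to the unperturbed ones.

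On piece 3, use z as the independent variable, rescaled to a fixed interval. The right side for (h,ψ) is $h^N$ times a smooth function of this variable, of $h^{1/k}$, and of the angle $\psi+\varepsilon^2k^{-1}\log h$. The same estimates hold. Since N − 3 ≥ s + 2, this proves (14).

The line h = 0 is invariant, and $P_0(h,0)=(h,0)$. The normal multiplier is $\exp(-\oint r^{kN}dt)<1$, also at h = 0.

Near the centre there is a centre manifold on which ψ = O(ε²) in $C^{s+2}$. To obtain this bound, write $Y_\varepsilon=Y_0+\varepsilon^2W_\varepsilon$ and treat the factor ε² as an independent parameter. On this manifold cos θ > 0, so by (13) h decreases over a turn.

Lemma 1 now applies, with h in place of ℓ. As in §3.5, take the orbit arcs through the invariant curve together with the central disc. They form an invariant graph
$$\psi=\Psi(r,z),\qquad \|\Psi\|_{C^s}=O(\varepsilon^2), \tag{16}$$
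over the closed half-disc r ≥ 0, S ≥ 0.

Indeed, on each piece we flow out a graph of $C^s$ size O(ε²), using a field O(ε²)-close to one that preserves ψ = 0. Near the poles, (15) gives such a graph over (u,h), and u and h are polynomials in (r,z). Everywhere else outside the central disc, the flow is regular in (r,z,ψ).

### 4.3. The limit cycles

Let Π be the return map on the invariant curve. By (13),
$$\Pi(h)^{-N}-h^{-N}=2N\varepsilon^2J(h),\qquad J(h)=\int z^2S\cos\theta\,dt, \tag{17}$$
where the integral is taken over the true orbit arc.

Fix ε and let h → 0. The integral ∫S dt is bounded, so h(t)/h → 1 uniformly along the arc. The part of the arc where S ≤ δ contributes O(δ) + o(1) to J, because $|\dot S|$ is comparable to S on pieces 2 and 4.

The rest of the arc approaches the axis. There $\dot z=k(1-z^2)$, and Ψ has a constant value ψ₀. Hence on this part
$$\theta=\psi_0+\varepsilon z+\frac{\varepsilon^2}{k}\big(\log h-\log(1-z^2)\big)+o(1).$$
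Consequently
$$J(h)=\operatorname{Re}\big(C_\varepsilon h^{i\varepsilon^2/k}\big)+o(1),\qquad
C_\varepsilon=\frac{e^{i\psi_0}}k\int_{-1}^1z^2e^{i\varepsilon z}(1-z^2)^{-i\varepsilon^2/k}dz. \tag{18}$$
As ε → 0, $|C_\varepsilon|\to2/(3k)$. So $C_\varepsilon\ne0$ for small ε.

The first two derivatives of J with respect to log h are bounded. On pieces 1, 3 and 5 this is smooth dependence over a bounded interval. On pieces 2 and 4, use log u as the independent variable, and take log h, ψ and the running integral as unknowns. The right side and its derivatives are O(u+S), and ∫(u+S) d log u is bounded. The variational equations then give the bound.

By interpolation, (18) may be differentiated once in log h. Thus the zeros of J near 0 form a sequence $h_j$ of simple zeros, with derivatives of alternating sign, and
$$h_{j+1}/h_j\to e^{-\pi k/\varepsilon^2}.$$
By (17), the multiplier $\Pi'(h_j)$ is alternately smaller and larger than 1. The other multiplier lies in (0,1), by (14). The corresponding cycles are hyperbolic, alternately attracting and of saddle type.

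For $V_\varepsilon$, their periods are
$$\oint\frac{dt}{r^{2M}(r^{2s}+\varepsilon)}\ \sim\ \frac{h_j^{-2M/k}}{k\varepsilon}\int_{-1}^1(1-z^2)^{2M/k-1}dz.$$
This follows from $r^{-2M}=(S/h)^{2M/k}$ and the localization used for (18). So the periods increase strictly for large j.

### 4.4. Smoothness of the disc

The surface (16) is
$$\theta-\varepsilon^2\log r=\varepsilon z+\Psi(r,z). \tag{19}$$
A $C^s$ function on a compact convex domain extends to the plane with comparable norm [10, Ch. VI]. Extend Ψ in this way to [0,2] × [−2,2].

The z-derivative of the right side of (19) is ε + O(ε²) > 0. We can therefore solve η = εz + Ψ(r,z) for a $C^s$ function z = Z(r,η), defined for |η| ≤ 3ε/2. On the surface, r ≤ 1 and |η| ≤ 5ε/4. Cut Z off outside these ranges and extend it 2π-periodically in η. Put
$$G_\varepsilon(x,y)=\frac{r^{2s}}{r^{2s}+\varepsilon}\,Z(r,\theta-\varepsilon^2\log r),\qquad G_\varepsilon(0,0)=0.$$
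Its Cartesian derivatives of order j ≤ s are $O(r^{2s-j})$. Hence $G_\varepsilon\in C^s(\mathbb R^2)$.

With θ given by (19), the map $(r,z)\mapsto re^{i\theta}$ is continuous on the closed half-disc. It collapses the diameter to the origin and is injective elsewhere. Its image $\Omega_\varepsilon$ is therefore a closed Jordan domain.

The image $\Delta_\varepsilon$ of the surface under (12) is the graph of $G_\varepsilon$ over $\Omega_\varepsilon$. Its boundary consists of the origin and the image of the arc S = 0. This arc is a single orbit, and it tends to the origin in both time directions. The cycles of §4.3, for large j, form an infinite nest in $\Delta_\varepsilon$.

Finally, as ε → 0, rθ → 0 uniformly on the surface. The factor in (12) lies in [0,1] and tends to 1 for each r > 0. Hence $\Delta_\varepsilon\to D$. This proves Theorem B. ∎
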